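\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Local algebraicity of weak abelian direct summands]{A short proof of the local algebraicity of weak abelian direct summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a semisimple $E$-rational $\ell$-adic representation of a number field. B\"ockle and Hui proved that every weak abelian direct summand of $\rho$ is locally algebraic. We give a direct proof, which uses neither algebraic monodromy groups nor a classification of weak summands. It looks only at the primes that split completely in one number field, chosen so that their Frobenius eigenvalues are all congruent to $1$ modulo $\ell^2$. We also prove in full the transcendence statement that is needed, so the only substantial inputs are class field theory and B\'ezout's theorem.
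\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weak abelian direct summands}
Let $K$ be a number field with absolute Galois group $\Gal_K$, and let
$$\rho:\Gal_K\to\GL_n(\overline\Q_\ell)$$
be a continuous representation. At a finite place $v$ where $\rho$ is unramified, write $P_v(T)$ for the characteristic polynomial of $\rho(\Frob_v)$. Given a number field $E\subset\overline\Q_\ell$, one calls $\rho$ \emph{$E$-rational} if $P_v$ is defined and lies in $E[T]$ for all but finitely many $v$. A semisimple abelian $\ell$-adic representation $\psi$ of $\Gal_K$ is a \emph{weak abelian direct summand} of $\rho$ if, for $v$ in a set of Dirichlet density one, both representations are unramified at $v$ and $\det(T-\psi(\Frob_v))$ divides $P_v(T)$.

By work of Serre \cite{Se98}, Waldschmidt \cite{Wa81} and Henniart \cite{He82}, an $E$-rational representation that is semisimple and abelian is locally algebraic (the definition is recalled in \S\ref{s21}). B\"ockle and Hui extended this as follows.

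\begin{thm}[{\cite[Theorem 1.1]{BH25}}]\label{main}
Let $\rho:\Gal_K\to\GL_n(\overline\Q_\ell)$ be semisimple and $E$-rational. Then every weak abelian direct summand $\psi$ of $\rho$ is locally algebraic. In particular, $\psi$ is de Rham at each place above $\ell$.
\end{thm}

The proof in \cite{BH25} is the only one we know of; the recent papers \cite{BH26} and \cite{Sh26} quote the theorem from there. It reduces to the case of a connected algebraic monodromy group and classifies the weak abelian direct summands in terms of zero weights of derived groups \cite[\S2.6]{BH25}. Waldschmidt's theorem shows that a power $\psi^N$ is locally algebraic, and the theory of Serre groups makes $\psi^N$ rational over some number field. The classification and an algebraic Chebotarev theorem for $\rho\otimes\psi^{-1}$ carry this rationality over to $\psi$ on a set of density one \cite[Proposition 2.11]{BH25}. A variant of Serre's criterion \cite[Chap.~III.3.2]{Se98} for abelian representations is then applied to $\psi$.

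The purpose of this article is to show that the intermediate steps can be dropped. Near $1$, a character $\chi$ of $\psi$ is described by exponents $a_\sigma\in\overline\Q_\ell$, and we must show that these are integers. Transcendence theory makes them rational. At a suitable split place $v$, a nontrivial denominator would force $\chi(\Frob_v)$ to have a conjugate $\zeta\chi(\Frob_v)$ over $E$, with $\zeta\ne1$ a root of unity. Both numbers would be roots of $P_v$. This is impossible if
$$\rho(\Frob_v)\equiv 1\pmod{\ell^2},$$
and that congruence is just one more splitting condition on $v$.

For abelian $\rho$, this way of removing denominators is Serre's own proof of his criterion. The exclusion of the eigenvalues $\zeta\chi(\Frob_v)$ is also the point of \cite[Proposition 2.11]{BH25}, where it is achieved by a Zariski open condition. What we add is the observation that, with the congruence above, Serre's argument applies directly to a non-abelian $\rho$. Nothing about the structure of $\rho$ or the rationality of $\psi$ has to be known beforehand.

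The transcendence step, which is quoted in \cite{BH25}, is proved here. Since infinitely many split primes are available, a crude finiteness statement is enough (Theorem \ref{trans}). That statement and the methods used for it are known; see \S\ref{s22} and \S\ref{s3} for the sources.

\subsection{Automorphic Galois representations}
Let $K$ be totally real. For a regular algebraic cuspidal automorphic representation $\pi$ of $\GL_3(\A_K)$ and an isomorphism $\iota:\C\to\overline\Q_\ell$, let $\rho_{\pi,\iota}$ be the semisimple representation constructed in \cite{HLTT16} and \cite{Sc15}. The principal application of Theorem \ref{main} in \cite{BH25} is the following.

\begin{thm}[{\cite[Theorem 1.2]{BH25}}]\label{irred}
For all such $K$, $\pi$ and $\iota$, the representation $\rho_{\pi,\iota}$ is irreducible.
\end{thm}

We recall the short deduction for completeness and claim no novelty for it. Over CM fields, the de Rham property of such automorphic Galois representations has recently been established in all dimensions \cite{AHTW26}. That work relies on the automorphic origin of the representations and does not give Theorem \ref{main}.

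\subsection{Structure of the article}
Theorem \ref{main} is proved in \S\ref{s2}, using Theorem \ref{trans}. The latter is proved in \S\ref{s3}, which involves no Galois representations. Theorem \ref{irred} is deduced in \S\ref{s4}.

\section{Local algebraicity of weak abelian direct summands}\label{s2}
Put $F=\overline\Q_\ell$, with absolute value normalized by $|\ell|=\ell^{-1}$. Let $\overline\Q$ be the algebraic closure of $\Q$ in $F$, and identify $\overline K$ with $\overline\Q$. Set
$$U=\{z\in F:\ |z-1|\le\ell^{-2}\}.$$
The $\ell$-adic logarithm is an isomorphism from $U$ onto the additive group $\{z:|z|\le\ell^{-2}\}$, with inverse $\exp$. In particular, \emph{$U$ is torsion-free}.

\subsection{Local algebraicity}\label{s21}
The letters $\sigma,\tau$ denote embeddings $K\to F$. They extend to $K_\ell=K\otimes_\Q\Q_\ell$ and form an $F$-basis of the space of $\Q_\ell$-linear maps $K_\ell\to F$. For an id\`ele $u$, let $u_\ell\in K_\ell^\times$ be its component above $\ell$.

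We regard a continuous character $\chi:\Gal_K\to F^\times$ as a character of $\A_K^\times/K^\times$ through the Artin map, normalized to send uniformizers to Frobenius elements. It is \emph{locally algebraic} if there are integers $a_\sigma$ such that
\begin{equation}\label{localg}
\chi(u)=\prod_\sigma\sigma(u)^{-a_\sigma}\qquad\text{for all $u\in K_\ell^\times$ near $1$.}
\end{equation}
A semisimple abelian representation is a sum of characters, and it is locally algebraic when each of them is. This agrees with the definition in \cite[Chap.~III]{Se98}, because the $\sigma$ form a basis of the character group of $\mathrm{Res}_{K/\Q}\mathbb G_m$. A locally algebraic representation is de Rham at all places above $\ell$ (\cite[Chap.~III, Appendix]{Se98}, \cite[\S6]{FM95}). This standard local fact is used only for the last sentence of Theorem \ref{main}.

Every character satisfies a version of \eqref{localg} with exponents in $F$.

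\begin{lem}\label{exponents}
Let $\chi:\Gal_K\to F^\times$ be a continuous character. There are elements $a_\sigma\in F$ and an open subgroup $W\subset\A_K^\times$, consisting of id\`eles that are units at all finite places, such that every $u\in W$ satisfies $\chi(u)\in U$, $\sigma(u_\ell)\in U$ for all $\sigma$, and
\begin{equation}\label{logchi}
\log\chi(u)=-\sum_\sigma a_\sigma\log\sigma(u_\ell).
\end{equation}
\end{lem}

\begin{proof}
By continuity, $\chi^{-1}(U)$ contains an open subgroup $W=\prod_vW_v$ in which $W_v$ is connected for $v$ infinite, $W_v$ consists of units for $v$ finite, and $\prod_{v\mid\ell}W_v=\exp(\ell^k\mathcal O_K\otimes\Z_\ell)$ for some $k\ge2$. The continuous homomorphism $\log\chi:W\to F$ kills the connected factors. It also kills $W_v$ for $v\mid p\ne\ell$, since this group has a pro-$p$ subgroup of finite index and $|p|=1$. So $\log\chi(u)$ depends only on $u_\ell$. The map $z\mapsto-\log\chi(\exp z)$ on $\ell^k\mathcal O_K\otimes\Z_\ell$ is continuous and additive, hence $\Z_\ell$-linear, hence of the form $\sum a_\sigma\sigma$.
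\end{proof}

We call the $a_\sigma$ the \emph{exponents} of $\chi$. If they are integers, then \eqref{logchi} gives \eqref{localg}.

\subsection{Logarithms of algebraic numbers}\label{s22}
Let $\Lambda\subset F$ be the $\Q$-vector space spanned by $\log(U\cap\overline\Q)$. The next result comes from Waldschmidt's work \cite{Wa81}, in a formulation that goes back to Emsalem \cite{Em87}. We prove it in \S\ref{s3}.

\begin{thm}\label{trans}
If $e_1,\dots,e_m\in F$ are linearly independent over $\Q$, then the $\Q$-vector space
$$Y=\{y\in\Lambda^m:\ e_1y_1+\dots+e_my_m=0\}$$
has finite dimension, at most $2m^3$.
\end{thm}

\subsection{Split primes}\label{s23}
For the rest of this section, $\rho$ is $E$-rational and $\chi$ is a one-dimensional weak abelian direct summand of $\rho$, with exponents $a_\sigma$. The following lemma is the only place where $\rho$ is used.

\begin{lem}\label{split}
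There are a number field $M\subset\overline\Q$ containing all $\sigma(K)$, an infinite set $\mathcal P$ of primes, and elements $x_p\in K^\times$ and $\alpha_p\in\overline\Q$ for $p\in\mathcal P$, with the following properties.
\begin{enumerate}[(i)]
\item The number $\alpha_p$ and all its conjugates over $M$ lie in $U$.
\item All $\sigma(x_p)$ lie in $U$, and $\log\alpha_p=\sum_\sigma a_\sigma\log\sigma(x_p)$.
\item For each pair $(p,\sigma)$ there is a valuation $\nu_{p,\sigma}:M^\times\to\Z$ that takes the value $1$ on $\sigma(x_p)$ and the value $0$ on $\tau(x_q)$ for all $(q,\tau)\ne(p,\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal O$ be the valuation ring of $F$. The matrices in $1+\ell^2\mathrm{Mat}_n(\mathcal O)$ form an open subgroup of $\GL_n(F)$, and their eigenvalues lie in $U$. Take $W$ as in Lemma \ref{exponents}. Choose a finite Galois extension $M/\Q$ that contains $E$ and the class field of $K$ belonging to $K^\times W$, and is so large that
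$$\rho(\Gal_M)\subset1+\ell^2\mathrm{Mat}_n(\mathcal O).$$
By hypothesis, there is a set of places $v$ of density one at which $\rho$ and $\chi$ are unramified, $P_v\in E[T]$, and $P_v(\chi(\Frob_v))=0$. The places of $K$ above primes that split completely in $M$ have positive density. Hence infinitely many primes $p\ne\ell$ split completely in $M$ and lie below a place $v$ of the first set. Let $\mathcal P$ consist of these primes. For each of them fix such a $v$, and put $\alpha_p=\chi(\Frob_v)$.

(i) The number $\alpha_p$ and its conjugates over $M$ are roots of $P_v\in E[T]$. All roots of $P_v$ lie in $U$, because $\Frob_v\in\Gal_M$.

(ii) Let $\varpi$ be an id\`ele that is a uniformizer at $v$ and $1$ elsewhere. As $v$ splits in the class field of $K^\times W$, we can write $\varpi=x_pu$ with $x_p\in K^\times$ and $u\in W$. Then $\alpha_p=\chi(u)$ and $u_\ell=x_p^{-1}$, so (ii) follows from Lemma \ref{exponents}.

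(iii) The element $x_p$ generates the prime ideal $v$, which has norm $p$. Thus the $\sigma(x_p)$ are algebraic integers, none is a unit, and their product is $\pm p$. Let $\nu_{p,\sigma}$ be the normalized valuation at a prime of $M$ dividing $\sigma(x_p)$. Then (iii) follows from $\nu_{p,\sigma}(p)=1$ and $\nu_{p,\sigma}(q)=0$ for $q\ne p$.
\end{proof}

\subsection{Integrality of the exponents}\label{s24}

\begin{proof}[Proof of Theorem \ref{main}]
Each character $\chi$ occurring in $\psi$ is itself a weak abelian direct summand of $\rho$. By Propositions \ref{rational} and \ref{integral} below, its exponents are integers. So $\chi$ is locally algebraic, and therefore $\psi$ is.
\end{proof}

\begin{prop}\label{rational}
The exponents $a_\sigma$ are rational.
\end{prop}

\begin{proof}
Choose a $\Q$-basis $e_1=1,e_2,\dots,e_m$ of $\Q+\sum_\sigma\Q a_\sigma$, and write $a_\sigma=\sum_jc_{\sigma j}e_j$ with $c_{\sigma j}\in\Q$. Put $\lambda_{p,j}=\sum_\sigma c_{\sigma j}\log\sigma(x_p)$. By Lemma \ref{split}(i),(ii), the vectors
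$$(\lambda_{p,1}-\log\alpha_p,\ \lambda_{p,2},\ \dots,\ \lambda_{p,m}),\qquad p\in\mathcal P,$$
belong to the space $Y$ of Theorem \ref{trans}. By Lemma \ref{split}(iii), the numbers $\sigma(x_p)$, for all $p$ and $\sigma$, are multiplicatively independent, so their logarithms are linearly independent over $\Q$. If $m\ge2$, then some $c_{\sigma2}$ is non-zero, and the infinitely many second coordinates $\lambda_{p,2}$ are linearly independent over $\Q$. This contradicts Theorem \ref{trans}. Hence $m=1$.
\end{proof}

\begin{prop}\label{integral}
The exponents $a_\sigma$ are integers.
\end{prop}

\begin{proof}
Let $N$ be a common denominator of the $a_\sigma$, and fix $p\in\mathcal P$. Lemma \ref{split}(ii) gives
\begin{equation}\label{power}
\alpha_p^N=\prod_\tau\tau(x_p)^{Na_\tau}\in M.
\end{equation}
If $\alpha'$ is conjugate to $\alpha_p$ over $M$, then $\alpha'/\alpha_p$ is therefore a root of unity. It lies in $U$ by Lemma \ref{split}(i), so it equals $1$. Thus $\alpha_p\in M$. Applying $\nu_{p,\sigma}$ to \eqref{power}, we find $a_\sigma=\nu_{p,\sigma}(\alpha_p)\in\Z$.
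\end{proof}

\begin{remark}
The semisimplicity of $\rho$ was not used, and it is enough that $P_v$ be defined and lie in $E[T]$ on a set of density one. On the other hand, it would not be enough to know that the $\chi(\Frob_v)$ are algebraic of bounded degree. For $K=\Q$ and $\ell$ odd, a square root of the pro-$\ell$ part of the cyclotomic character has this property, and its exponent is not an integer.
\end{remark}

\section{Linear relations between logarithms}\label{s3}
We prove Theorem \ref{trans} by the usual two steps of transcendence theory. The first uses an interpolation determinant, as introduced by Laurent \cite{La91}. The second is a weak form of Masser's zero estimate \cite{Ma81}, with the geometric proof that goes back to Moreau \cite{Mo83}. See \cite{Da23} for an exposition of the sharper Waldschmidt--Masser theorem.

Write $x^h=x_1^{h_1}\cdots x_m^{h_m}$ for $x\in(F^\times)^m$ and $h\in\Z^m$. Products, $\exp$ and $\log$ of vectors are taken coordinatewise.

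\subsection{An auxiliary polynomial}\label{s31}
Let $m\ge2$, and let $y^{(1)},\dots,y^{(r)}\in Y$ be linearly independent over $\Q$. After multiplying them by a positive integer, we have $y^{(i)}=\log\gamma_i$ with $\gamma_i\in(U\cap\overline\Q)^m$. For an integer $R\ge2$, put
$$\Gamma(R)=\{\gamma_1^{n_1}\cdots\gamma_r^{n_r}:\ n_i\in\Z,\ 0\le n_i\le R\}.$$

\begin{lem}\label{aux}
If $R$ is large enough, some non-zero $Q\in F[X_1,\dots,X_m]$ of degree less than $D=R^{2m}$ in each variable vanishes on $\Gamma(mR)$.
\end{lem}

\begin{proof}
There are $L=D^m$ exponents $h\in\{0,\dots,D-1\}^m$. By linear algebra, it suffices to show that the $L\times L$ determinant $\Delta=\det(\xi_j^{\,h})_{h,j}$ vanishes for all $\xi_1,\dots,\xi_L\in\Gamma(mR)$.

\emph{Upper bound.} Number the coordinates so that $|e_m|$ is the largest of the $|e_i|$. Let $z_j\in F^{m-1}$ consist of the first $m-1$ coordinates of $\log\xi_j\in Y$. Eliminating the last coordinate by the equation of $Y$, we obtain
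$$\xi_j^{\,h}=\exp(\tilde h\cdot z_j)=\sum_{k\in\Z_{\ge0}^{m-1}}\tilde h^k\,\frac{z_j^k}{k!},\qquad\text{where }\ \tilde h_i=h_i-h_me_i/e_m\quad(i<m).$$
Here $|\tilde h^k|\le1$. With $\|k\|=\sum k_i$, we also have $|z_j^k|\le\ell^{-2\|k\|}$ and $|k!|\ge\ell^{-\|k\|}$, so $|z_j^k/k!|\le\ell^{-\|k\|}$. The series converge in a finite extension of $\Q_\ell$, and multilinearity in the rows gives
$$\Delta=\sum_{(k_h)_h}\Big(\prod_h\tilde h^{k_h}\Big)\det\Big(\frac{z_j^{k_h}}{k_h!}\Big)_{h,j}.$$
A term vanishes unless its $L$ indices $k_h$ are distinct. The number of $k$ with $\|k\|<DR^2$ is at most $(DR^2)^{m-1}=L/R^2\le L/2$. So in each non-zero term at least $L/2$ of the indices have $\|k_h\|\ge DR^2$, and
\begin{equation}\label{upper}
|\Delta|\le\ell^{-LDR^2/2}.
\end{equation}

\emph{Lower bound.} The constants $C_1,C_2,C_3$ below depend only on $\gamma_1,\dots,\gamma_r$. The coordinates of the $\gamma_i$ generate a number field $K'$; let $b\ge1$ be an integer whose products with them are algebraic integers. Each entry $\xi_j^{\,h}$ is a product of at most $\kappa=rm^2DR$ of these coordinates. So $b^\kappa\xi_j^{\,h}$ is an algebraic integer whose complex conjugates have modulus at most $C_1^{DR}$. Since $L!\le D^{mL}\le2^{mDL}$, the complex conjugates of the algebraic integer $\beta=b^{\kappa L}\Delta$ have modulus at most $C_2^{LDR}$.

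Suppose $\Delta\ne0$. Then $N_{K'/\Q}(\beta)$ is a non-zero rational integer of modulus at most $C_3^{LDR}$, and $\beta$ divides it. Taking $\ell$-adic absolute values, we get
$$|\Delta|\ge|\beta|\ge|N_{K'/\Q}(\beta)|\ge C_3^{-LDR}.$$
This contradicts \eqref{upper} as soon as $\ell^{R/2}>C_3$.
\end{proof}

\subsection{A zero estimate}\label{s32}
We use B\'ezout's theorem in the following form \cite[Theorem I.7.7]{Ha77}. If a polynomial of degree at most $d$ does not vanish identically on an irreducible variety $V\subset F^m$, then the components of its zero set in $V$ have dimension $\dim V-1$, and their degrees add up to at most $d\deg V$.

It follows that a subset of $F^m$ defined by polynomials of degree at most $d$, where $d\ge1$, has at most $d^m$ irreducible components. Indeed, impose the equations one at a time. The sum of $d^{\dim V}\deg V$ over the components $V$ starts at $d^m$ and never increases.

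\begin{lem}\label{zero}
Let $A$ be a finite subset of $G=(F^\times)^m$ containing $1$. Suppose that a non-zero polynomial $Q$ of total degree at most $d$ vanishes at every product of $m$ elements of $A$, repetitions allowed. Then there is a non-zero $h\in\Z^m$ such that $x\mapsto x^h$ takes at most $d^m$ values on $A$.
\end{lem}

\begin{proof}
For $0\le j\le m$, consider the Zariski closed set
$$Z_j=\{x\in G:\ Q(g_1\cdots g_jx)=0\ \text{ for all }g_1,\dots,g_j\in A\}.$$
We have $G\supsetneq Z_0\supset Z_1\supset\dots\supset Z_m\ni1$. The dimensions of these $m+1$ sets lie between $0$ and $m-1$, so $\dim Z_{j+1}=\dim Z_j$ for some $j$. Let $V$ be an irreducible component of $Z_{j+1}$ of this dimension. For $g\in A$, the translate $gV$ is contained in $Z_j$, and so is a component of $Z_j$. There are therefore at most $d^m$ such translates. In other words, $A$ meets at most $d^m$ cosets of the stabilizer $H$ of $V$ in $G$. Since $\emptyset\ne V\ne G$, the closed subgroup $H$ of the torus $G$ is proper. It thus lies in the kernel of a character $x\mapsto x^h$ with $h\ne0$.
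\end{proof}

\subsection{Proof of Theorem \ref{trans}}\label{s33}
We use induction on $m$. For $m=1$ we have $Y=0$. For $m\ge2$, take $y^{(1)},\dots,y^{(r)}$ as in \S\ref{s31}, and choose $R>m^m$ large enough for Lemma \ref{aux}. Lemma \ref{zero} applies with $A=\Gamma(R)$ and $d=mR^{2m}$. It gives a non-zero $h\in\Z^m$ such that $h\cdot\log x$ takes at most $m^mR^{2m^2}<R^{2m^2+1}$ values for $x\in\Gamma(R)$.

Let $s$ be the dimension of the $\Q$-span of the numbers $h\cdot y^{(i)}$. Then $h\cdot\log x$ takes at least $R^s$ values on $\Gamma(R)$, so $s\le2m^2$. Consequently
$$Y'=\{y\in Y:\ h\cdot y=0\}$$
has dimension at least $r-2m^2$. Renumber the coordinates so that $h_m\ne0$. Forgetting the last coordinate embeds $Y'$ in
$$\Big\{y\in\Lambda^{m-1}:\ \sum_{i<m}(e_i-e_mh_i/h_m)\,y_i=0\Big\}.$$
The $m-1$ coefficients here are linearly independent over $\Q$. By induction, $r\le2m^2+2(m-1)^3\le2m^3$. This proves Theorem \ref{trans} and completes the proof of Theorem \ref{main}.\qed

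\section{Irreducibility}\label{s4}
Let $K$, $\pi$ and $\iota$ be as in Theorem \ref{irred}. Put $\rho=\rho_{\pi,\iota}$ and $\Pi=\pi\otimes|\det|^{-1}$.

\subsection{Automorphic input}
We use the following known results, as is done in \cite[\S3]{BH25}.
\begin{enumerate}[(a)]
\item For almost all $v$, the eigenvalues of $\rho(\Frob_v)$ are the images under $\iota$ of the Satake parameters of $\Pi_v$ \cite{HLTT16},\cite{Sc15}. Moreover, $\rho$ is $E$-rational for some number field $E$ \cite[Th\'eor\`eme 3.13]{Cl90}.
\item A locally algebraic character corresponds in the same way to a Hecke character \cite[Chaps.~II, III]{Se98}.
\item A finite multiset of cuspidal representations of general linear groups over $K$ is determined by the unions of their Satake parameters at almost all places \cite[Theorem 4.4]{JS81}.
\item If $\pi$ is essentially self-dual, then $\rho$ is irreducible (see \cite[\S4.4.3]{Hu23}).
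\end{enumerate}

\subsection{Proof of Theorem \ref{irred}}
The argument is the one suggested by Calegari and recorded in \cite[\S3.2]{BH25}. Suppose that $\rho=\theta\oplus\chi$ with $\chi$ a character, and put $\mu=\det\theta$. By Theorem \ref{main}, applied to $\rho$ and to $\det\rho$, the characters $\chi$ and $\mu\chi$ are locally algebraic. So $\chi$ and $\mu$ correspond to Hecke characters, which we denote by the same letters. Since $\theta$ is two-dimensional, $\theta^\vee\otimes\mu\cong\theta$, and hence
$$\rho\oplus\mu\chi^{-1}\cong(\rho^\vee\otimes\mu)\oplus\chi.$$
By (a) and (c), the multisets $\{\Pi,\mu\chi^{-1}\}$ and $\{\Pi^\vee\otimes\mu,\chi\}$ coincide. Thus $\Pi\cong\Pi^\vee\otimes\mu$, and (d) contradicts the reducibility of $\rho$.\qed

\end{document}
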